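\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\al{\alpha}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\wt{\widetilde}
\newcommand\rO{{\mathrm O}}
\newcommand\TD{T_{\mathrm D}}
\newcommand\TN{T_{\mathrm N}}

\begin{document}

\title[A short proof of eigenvalue asymptotics]{A short proof of the
Hryniv--Mykytyuk eigenvalue asymptotics for singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hryniv and Mykytyuk found the second order asymptotics of the Dirichlet and
Neumann--Dirichlet spectra of $-d^2/dx^2+q$ for complex $q\in
W_2^{\al-1}(0,1)$, $0\le\al\le1$. We give a short proof of their theorem,
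based on three iterations of one Volterra equation. For $\al>1/2$ the
argument also improves the smoothness of the remainder.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the large eigenvalues of the expression $-f''+qf$ on
$[0,1]$ when $q$ is a complex distribution of class $W_2^{\al-1}(0,1)$,
$\al\in[0,1]$. Write $q=\si'$ with any $\si\in W_2^\al(0,1)$. Following
Savchuk and Shkalikov~\cite{SS}, one introduces the quasi-derivative
$f^{[1]}:=f'-\si f$ and interprets the expression as
\[
    l_\si(f):=-(f^{[1]})'-\si f'.
\]
It acts on those $f$ for which $f$ and $f^{[1]}$ are absolutely continuous
and $l_\si(f)\in L_2(0,1)$. The conditions $f(0)=f(1)=0$ define the
Dirichlet operator $\TD$, and the conditions $f^{[1]}(0)=f(1)=0$ define the
Neumann--Dirichlet operator $\TN$.

Both operators have discrete spectrum~\cite{SS}. Let $\la_n^2$ and
$\mu_n^2$, $n\ge1$, be the eigenvalues of $\TD$ and $\TN$, repeated
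according to algebraic multiplicity. Nonzero square roots are chosen with
argument in $(-\pi/2,\pi/2]$, and each of the sequences $(\la_n)$, $(\mu_n)$
is ordered by real part, ties being broken by imaginary part. The question
is how the smoothness of $\si$ is reflected in the differences $\la_n-\pi n$
and $\mu_n-\pi(n-\frac12)$. It has to be answered before one can solve the
inverse problem in the Sobolev scale; see~\cite{HMinv}.

The case $\al=1$ is classical~\cite{Ma,PT}. Kappeler and M\"ohr~\cite{KM}
treated periodic distributions with $\al>0$ by estimating the resolvent in
the Fourier basis. Savchuk and Shkalikov~\cite{SS1} used a modified Pr\"ufer
angle and found terms quadratic in $\si$ for $\al<\frac12$. For the whole
range of $\al$ and both spectra, the answer is due to Hryniv and
Mykytyuk~\cite{HM}. To state it, put
\[
    s_n(f):=\int_0^1f(x)\sin\pi nx\,dx,\qquad
    c_n(f):=\int_0^1f(x)\cos\pi nx\,dx,
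\]
$(Vf)(x):=(1-2x)f(x)$, and
\begin{equation}\label{eq:psi}
    \si^\pm:=\pm\si+\psi^\pm,\qquad
    \psi^\pm(x):=\mp\int_0^x\si^2(t)\,dt+\int_0^{1-x}\si(x+t)\si(t)\,dt.
\end{equation}
Their result has a first order and a second order form.

\begin{theorem}[{\cite[Theorem~1.1]{HM}}]\label{thm:1}
For every $\al\in[0,1]$ and $\si\in W_2^\al(0,1)$ there is $\wt\si\in
W_2^{2\al}(0,1)$ such that, for all $n\ge1$,
\[
    \la_n=\pi n-s_{2n}(\si+\wt\si),\qquad
    \mu_n=\pi(n-\tfrac12)+s_{2n-1}(\si+\wt\si).
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.2]{HM}}]\label{thm:2}
Let $\al\in[0,1]$, $\si\in W_2^\al(0,1)$ and $\gamma:=\min\{3\al,1+\al\}$.
Define the numbers $r_n$ by
\begin{equation}\label{eq:main}
\begin{aligned}
    \la_n&=\pi n+s_{2n}(\si^-)-s_{2n}(\si)c_{2n}(V\si)+r_{2n},\\
    \mu_n&=\pi(n-\tfrac12)+s_{2n-1}(\si^+)
            -s_{2n-1}(\si)c_{2n-1}(V\si)+r_{2n-1}.
\end{aligned}
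\end{equation}
Then there is $\omega\in W_2^\gamma(0,1)$ with $r_n=s_n(\omega)$ for all
$n\ge1$.
\end{theorem}

The proof in~\cite{HM} has four stages. First $l_\si$ is shifted by a
constant and factorised through a Riccati equation. Next the characteristic
functions are written as Fourier transforms of infinite series of
multilinear kernels. Then the Sobolev smoothness of every kernel is
established. Finally the zeros are found by a bootstrap in algebras of
Fourier coefficients. Later, Savchuk and Shkalikov~\cite{SS2} proved a
counterpart of Theorem~\ref{thm:1} for all $\al>0$, with bounds uniform on
balls, and Gomilko and Rzepnicki~\cite{GR} approached the case $\al=0$
through a perturbed Dirac system. We know of no other proof of
Theorem~\ref{thm:2}.

Our aim is to replace those four stages by a pointwise estimate of $r_n$.
It leads to the following statement.

\begin{theorem}\label{thm:3}
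In the setting of Theorem~\ref{thm:2}, let $0\le\beta\le\al$ and
$\beta<\frac34$. Then
\[
    \sum_{n\ge1}n^{2(\al+2\beta)}|r_n|^2<\infty .
\]
\end{theorem}

Theorem~\ref{thm:2} follows on taking $\beta=\min\{\al,\frac12\}$ and
$\omega=2\sum r_n\sin\pi nx$. So does the bound $r_n=\rO(n^{-\gamma})$,
which for the Dirichlet spectrum is~\cite[Corollary~1.3]{HM}. Other choices
of $\beta$ allow one to replace $\gamma$ by $3\al$ when $\al<\frac34$, and
by any number below $\al+\frac32$ when $\al\ge\frac34$.

The proof uses the Volterra equation $y=y_0+Ky$ of the regular
theory~\cite{Ma,PT}, integrated by parts so that $K$ is \emph{linear}
in~$\si$. Two observations suffice. In a suitably scaled $W_2^1$-norm, $K$
is of size $\rO(n^{-\al})$ near the $n$-th eigenvalue. Moreover, in the
error term $(K^3y)(1)$ each of the two outer factors $K$ meets a
trigonometric function, and so contributes an oscillatory integral of $\si$,
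of size $\rho_n$ say. Hence $r_n=\rO(n^{-\al}\rho_n^2)$, and Young's
inequality supplies the required bound on $(\rho_n)$.

Several ingredients come from elsewhere. The quantity $\rho_n$ is
essentially the function $\Upsilon$ of~\cite{SS1,SS2}, where the Pr\"ufer
angle is expanded with error $\rO(\Upsilon^2)$. Estimating such integrals
through the cosine series of $\si$ is taken from~\cite[\S2]{SS2}. The
splitting in Lemma~\ref{lem:split} is that of Peetre's
$K$-functional~\cite[Ch.~3]{BL}. Smallness of the perturbation in a norm
depending on $n$ also underlies the Fourier method of~\cite{KM,DM}, and the
second observation is a form of Wigner's $2n+1$ rule in perturbation theory.
The scalar equation solved in Section~\ref{sec:proof} is a truncated version
of the one in~\cite[Section~5]{HM}. No asymptotic result from these works is
assumed.

Section~\ref{sec:volt} contains the bound on $K$ and a rough localisation of
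the eigenvalues. Section~\ref{sec:char} approximates the characteristic
functions, and Section~\ref{sec:proof} completes the proofs. Three standard
consequences of interpolation are verified in Appendix~\ref{sec:app}.

We write $W_2^s$ for $W_2^s(0,1)$ and $|\cdot|_0$ for the norm of
$L_2=W_2^0$. A sequence $(x_n)_{n\ge1}$ is in $\ell_p^s$ if
$(n^sx_n)\in\ell_p$. The function $\si\in W_2^\al$ is fixed, and constants,
whether denoted by $C$ or implied by $\rO$, depend only on $\si$, $\al$ and
$\beta$. We merge the spectra by setting $\xi_{2k-1}:=\mu_k$ and
$\xi_{2k}:=\la_k$. In all formulae, \emph{upper signs refer to $\TN$ and odd
$n$, and lower signs to $\TD$ and even $n$.}

\section{Reduction to a Volterra equation}\label{sec:volt}

For $\la\in\mathbb C$ and $x\in\mathbb R$, let $y_0(x):=\cos\la x$ in the
case of $\TN$ and $y_0(x):=\sin\la x$ in the case of $\TD$, so that
$y_0(-x)=\pm y_0(x)$. Put also $S(x):=\la^{-1}\sin\la x$. The addition
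formulae give
\begin{equation}\label{eq:add}
    -\partial_t\bigl[S(a-t)y_0(t)\bigr]=y_0(2t-a),\qquad a,t\in\mathbb R.
\end{equation}

The equation $l_\si(y)=\la^2y$ means that
\begin{equation}\label{eq:sys}
    y'=y^{[1]}+\si y,\qquad (y^{[1]})'=-\la^2y-\si y'.
\end{equation}
After the first equation is inserted into the second, this is a linear
system for $(y,y^{[1]})$ with integrable coefficients. Let $y$ be its
solution with $y(0)=y_0(0)$ and $y^{[1]}(0)=y_0'(0)$. Then $y\in W_2^1$, and
the \emph{characteristic function} $F(\la):=y(1)$ is entire.

Counted with multiplicity, the zeros of $F$ are $\mu_k,-\mu_k$ ($k\ge1$) for
$\TN$, and $0$ together with $\la_k,-\la_k$ ($k\ge1$) for $\TD$. This is the
usual correspondence (cf.~\cite[\S2]{Na}). Indeed, $y$, respectively
$y/\la$, is an entire function of $\la^2$. Its Taylor coefficients at an
eigenvalue form a Jordan chain for as long as they vanish at $x=1$, and this
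chain spans the root space.

Treat $\si y$ and $-\si y'$ in~\eqref{eq:sys} as inhomogeneous terms.
Variation of constants then yields
\begin{equation}\label{eq:K}
    y=y_0+Ky,\qquad
    (Kf)(x):=-\int_0^x\si(t)\,\partial_t\bigl[S(x-t)f(t)\bigr]\,dt.
\end{equation}
For $f\in W_2^1$ the function $Kf$ is absolutely continuous, and
\begin{equation}\label{eq:K'}
    (Kf)'(x)=\si(x)f(x)
        -\int_0^x\si(t)\,\partial_t\bigl[S'(x-t)f(t)\bigr]\,dt.
\end{equation}
Thus $K$ acts in $W_2^1$. One inequality controls both of these integrals.

\begin{lemma}\label{lem:split}
There are numbers $\eps(N)$, $N\in[1,\infty)$, such that $\eps(N)\to0$ and
$\eps(N)=\rO(N^{-\al})$ as $N\to\infty$, and
\[
    \Bigl|\int_0^x\si\phi'\Bigr|\le
    \eps(N)\Bigl(N\max_{[0,x]}|\phi|+\|\phi'\|_{L_2(0,x)}\Bigr)
\]
for all $x\in[0,1]$ and $\phi\in W_2^1$.
\end{lemma}

\begin{proof}
Write $\si=u+v$, where
$v(t):=c_0(\si)+2\sum_{1\le j\le N}c_j(\si)\cos\pi jt$. The mean of $v$ is
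$c_0(\si)$, so $\max|v|\le|\si|_0+|v'|_0$. Apply the Cauchy--Schwarz
inequality to $\int_0^xu\phi'$ and integrate $\int_0^xv\phi'$ by parts. This
gives the inequality with
\[
    \eps(N):=|u|_0+N^{-1}\bigl(2|\si|_0+3|v'|_0\bigr).
\]
By Parseval's identity,
\[
    |u|_0^2+(\pi N)^{-2}|v'|_0^2
        =2\sum_{j\ge1}|c_j(\si)|^2\min\{1,j/N\}^2 .
\]
The right side tends to zero by dominated convergence. It is also at most
$2N^{-2\al}\sum j^{2\al}|c_j(\si)|^2$, and this series converges by
Lemma~\ref{lem:app}(a).
\end{proof}

For $|\la|\ge1$ put $\eta:=|\operatorname{Im}\la|$ and equip $W_2^1$ with
the norm
\[
    \|f\|_\la:=\max_{[0,1]}|e^{-\eta x}f|+|\la|^{-1}|e^{-\eta x}f'|_0 .
\]

\begin{lemma}\label{lem:K}
For all $f\in W_2^1$ and $|\la|\ge1$,
\[
    \|Kf\|_\la\le\bigl(4\eps(|\la|)+|\la|^{-1}|\si|_0\bigr)\|f\|_\la .
\]
\end{lemma}

\begin{proof}
Let $\phi(t)$ be $f(t)\sin\la(x-t)$ or $f(t)\cos\la(x-t)$. On $[0,x]$ we
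have $|\phi|\le e^{\eta(x-t)}|f|$ and
$|\phi'|\le e^{\eta(x-t)}(|f'|+|\la||f|)$. Lemma~\ref{lem:split} with
$N=|\la|$ therefore gives
\[
    \Bigl|\int_0^x\si\phi'\Bigr|\le2|\la|\,\eps(|\la|)\,e^{\eta x}\|f\|_\la .
\]
It remains to insert this into~\eqref{eq:K} and~\eqref{eq:K'}.
\end{proof}

In particular, the norm of $K$ is at most $\frac12$ for large $|\la|$. Since
$Ky=Ky_0+K(Ky)$, we then have
\begin{equation}\label{eq:Ky}
    \|Ky\|_\la\le2\|Ky_0\|_\la .
\end{equation}
The classical counting argument now applies.

\begin{corollary}\label{cor:loc}
$|\xi_n-\pi n/2|<1$ for all large $n$.
\end{corollary}

\begin{proof}
As $\|y_0\|_\la\le2$, Lemma~\ref{lem:K} and~\eqref{eq:Ky} show that
$F(\la)=y_0(1)+{\mathrm o}(e^\eta)$ as $|\la|\to\infty$. Here $y_0(1)$ is
$\cos\la$ or $\sin\la$, whose modulus is at least $e^\eta/C$ at distance
$\ge1$ from its zeros. By Rouch\'e's theorem, for every large $n$ of the
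relevant parity, $F$ has $n+1$ zeros in the disc $|\la|<\pi(n+1)/2$ and one
zero in the disc $|\la-\pi n/2|<1$. The latter zero and its negative are
thus the only ones with $\pi(n-1)/2\le|\la|<\pi(n+1)/2$. In the ordering by
real parts it is therefore preceded by exactly $\lceil n/2\rceil-1$ of the
$\mu_k$, respectively $\la_k$, so it equals~$\xi_n$.
\end{proof}

\section{Approximation of the characteristic functions}\label{sec:char}

Iterating~\eqref{eq:K}, we get
\begin{equation}\label{eq:F}
    F(\la)=y_0(1)+(Ky_0)(1)+(K^2y_0)(1)+(K^3y)(1).
\end{equation}
The next lemma identifies the two middle terms and puts the last one in a
form suited to Lemma~\ref{lem:split}.

\begin{lemma}\label{lem:K2}
Put $h(t):=\int_t^1\si(x)S(2x-1-t)\,dx$. Then
\begin{align}
    (Ky_0)(x)&=\int_0^x\si(t)y_0(2t-x)\,dt,\label{eq:K1}\\
    (K^2y_0)(1)&=\int_0^1\psi^\pm(s)y_0(1-2s)\,ds,\label{eq:K2}\\
    (K^2f)(1)&=-\int_0^1\si\,(hf)',\qquad f\in W_2^1.\label{eq:dual}
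\end{align}
\end{lemma}

\begin{proof}
Formula~\eqref{eq:K1} is immediate from~\eqref{eq:add}. Next,
\[
    (K^2f)(1)=\int_0^1\si(x)
        \bigl[S'(1-x)(Kf)(x)-S(1-x)(Kf)'(x)\bigr]\,dx .
\]
Substitute~\eqref{eq:K} and~\eqref{eq:K'}, and use the identity
\[
    S'(1-x)S(x-t)-S(1-x)S'(x-t)=S(2x-1-t).
\]
The result is
\begin{equation}\label{eq:double}
\begin{aligned}
    (K^2f)(1)=&-\int_0^1\si^2(t)S(1-t)f(t)\,dt\\
      &-\int_0^1\!\!\int_0^x\si(x)\si(t)\,
            \partial_t\bigl[S(2x-1-t)f(t)\bigr]\,dt\,dx .
\end{aligned}
\end{equation}
By Fubini's theorem this is~\eqref{eq:dual}, because
\[
    (hf)'(t)=\si(t)S(1-t)f(t)
        +\int_t^1\si(x)\,\partial_t\bigl[S(2x-1-t)f(t)\bigr]\,dx .
\]

Now take $f=y_0$. Integrating~\eqref{eq:add} with $a=1$ gives
$S(1-t)y_0(t)=\pm\int_t^1y_0(1-2s)\,ds$. Using also~\eqref{eq:add} with
$a=2x-1$, we turn the right side of~\eqref{eq:double} into
\[
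    \mp\int_0^1\!\!\int_t^1\si^2(t)y_0(1-2s)\,ds\,dt
    +\int_0^1\!\!\int_0^x\si(x)\si(t)y_0\bigl(1-2(x-t)\bigr)\,dt\,dx .
\]
Changing the order of integration, with $s=x-t$ in the second term, we
obtain~\eqref{eq:K2}.
\end{proof}

We estimate these terms on the discs
$\Delta_n:=\{\la:|\la-\pi n/2|\le2\}$ by means of the numbers
\[
    \rho_n:=\frac1n+\max_{x\in[0,1],\ \la\in\Delta_n}
    \Bigl(\Bigl|\int_0^x\si(t)\cos2\la t\,dt\Bigr|
         +\Bigl|\int_0^x\si(t)\sin2\la t\,dt\Bigr|\Bigr).
\]

\begin{proposition}\label{pro:est}
For large $n$, uniformly in $\la\in\Delta_n$,
\begin{gather*}
    (Ky_0)(1)=\rO(\rho_n),\qquad
    (K^2y_0)(1)=\rO(n^{-\al}\rho_n),\\
    (K^3y)(1)=\rO(n^{-\al}\rho_n^2).
\end{gather*}
\end{proposition}

\begin{proof}
For such $\la$ the norm $\|\cdot\|_\la$ is uniformly equivalent to
$\|f\|:=\max|f|+n^{-1}|f'|_0$, which satisfies $\|fg\|\le\|f\|\,\|g\|$.
By~\eqref{eq:K1},
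\[
    (Ky_0)'(x)=\si(x)y_0(x)-\int_0^x\si(t)y_0'(2t-x)\,dt .
\]
Both $y_0(2t-x)$ and $n^{-1}y_0'(2t-x)$ are linear combinations of
$\cos2\la t$ and $\sin2\la t$ with bounded coefficients independent of $t$.
Also $n^{-1}|\si y_0|_0\le C/n\le C\rho_n$. Hence $\|Ky_0\|\le C\rho_n$,
which proves the first estimate, and Lemma~\ref{lem:K} gives the second.

The same reasoning, applied to
$\la h(t)=\int_t^1\si(x)\sin\la(2x-1-t)\,dx$, shows that
$n\|h\|\le C\rho_n$. By~\eqref{eq:dual} with $f=Ky$,
Lemma~\ref{lem:split} with $N=n$, and~\eqref{eq:Ky},
\[
    |(K^3y)(1)|=\Bigl|\int_0^1\si\,(h\,Ky)'\Bigr|
    \le\eps(n)\,n\|h\|\,\|Ky\|\le Cn^{-\al}\rho_n^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:rho}
We have $\rho_n=\rO(n^{-\al})$. If $0\le\beta\le\al$ and $\beta<\frac34$,
then $(\rho_n)\in\ell_4^\beta$.
\end{lemma}

\begin{proof}
For the first claim, apply Lemma~\ref{lem:split} with $N=n\ge2$ to
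$(2\la)^{-1}\sin2\la t$ and $(2\la)^{-1}\cos2\la t$.

For $\la\in\Delta_n$ and $j\ge0$, the integrals of
$\cos\pi jt\,\cos2\la t$ and $\cos\pi jt\,\sin2\la t$ over $[0,x]$ are
bounded by $C/(1+|n-j|)$. Integrating the cosine series of $\si$ termwise,
we find that
\[
    \rho_n\le\frac1n+C\sum_{j\ge0}\frac{|c_j(\si)|}{1+|n-j|}.
\]
The sequence $a_j:=j^\beta|c_j(\si)|$, $j\ge1$, is in $\ell_2$ by
Lemma~\ref{lem:app}(a). Splitting the sum at $j=n/2$ gives
\[
    n^\beta\rho_n\le
    \frac Cn\Bigl(n^\beta+\sum_{1\le j<n/2}(n/j)^\beta a_j\Bigr)
    +C\sum_{j\ge n/2}\frac{a_j}{1+|n-j|}.
\]
The last term is in $\ell_4$ by Young's inequality
$\ell_2*\ell_{4/3}\subset\ell_4$. The first term does not decrease if we
keep $a_j$ and replace the exponent $\beta$ by $b:=\max\{\beta,\frac23\}$.
Since $b>\frac12$, the series $\sum j^{-b}a_j$ converges, so this term is
$\rO(n^{b-1})$. It is in $\ell_4$ because $b<\frac34$.
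\end{proof}

\section{Proof of Theorems~\ref{thm:1}, \ref{thm:2}
and~\ref{thm:3}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Let $n$ be large, and write $\la=\pi n/2+z$ with $|z|\le2$. By our
convention on the parity of $n$, there is $\kappa_n\in\{1,-1\}$ such that
\[
    y_0(1-2s)=\kappa_n\sin\bigl(z(1-2s)-\pi ns\bigr).
\]
For $f\in L_2$ define the entire function
\[
    \Phi_f(z):=\int_0^1f(s)\sin\bigl(\pi ns-z(1-2s)\bigr)\,ds ,
\]
and note that $\Phi_f(0)=s_n(f)$ and $\Phi_f'(0)=-c_n(Vf)$. By
Lemma~\ref{lem:K2}, the first three terms of~\eqref{eq:F} equal
$\kappa_n\sin z$, $\mp\kappa_n\Phi_\si(z)$ and
$-\kappa_n\Phi_{\psi^\pm}(z)$. Proposition~\ref{pro:est} thus shows that
\begin{equation}\label{eq:Phi}
    \Phi_\si(z)=\rO(\rho_n),\qquad
    \Phi_{\psi^\pm}(z)=\rO(n^{-\al}\rho_n),\qquad |z|\le2 .
\end{equation}

Put $\delta:=\xi_n-\pi n/2$. Then $|\delta|<1$ by Corollary~\ref{cor:loc},
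and by Proposition~\ref{pro:est} the equation $F(\xi_n)=0$ reads
\begin{equation}\label{eq:delta}
    \sin\delta=\pm\Phi_\si(\delta)+\Phi_{\psi^\pm}(\delta)
        +\rO(n^{-\al}\rho_n^2).
\end{equation}
Since $|\sin\delta-\delta|\le|\delta|^3/5$, it follows that
$\delta=\rO(\rho_n)$. Cauchy's estimates and~\eqref{eq:Phi} now give
$c_n(V\si)=\rO(\rho_n)$ and
\begin{align*}
    \Phi_\si(\delta)&=s_n(\si)-\delta c_n(V\si)+\rO(\rho_n^3),\\
    \Phi_{\psi^\pm}(\delta)&=s_n(\psi^\pm)+\rO(n^{-\al}\rho_n^2).
\end{align*}
As $\rho_n=\rO(n^{-\al})$, equation~\eqref{eq:delta} becomes
\[
    \delta=\pm s_n(\si)+s_n(\psi^\pm)\mp\delta c_n(V\si)
        +\rO(n^{-\al}\rho_n^2).
\]
In particular $\delta=\pm s_n(\si)+\rO(n^{-\al}\rho_n)$. Substituting this
on the right, we arrive at
\[
    \delta=s_n(\si^\pm)-s_n(\si)c_n(V\si)+\rO(n^{-\al}\rho_n^2),
\]
that is, $r_n=\rO(n^{-\al}\rho_n^2)$. Hence
$n^{\al+2\beta}|r_n|\le C(n^\beta\rho_n)^2$ for all large $n$, and the right
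side is in $\ell_2$ by Lemma~\ref{lem:rho}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
For $\beta=\min\{\al,\frac12\}$ we have $\al+2\beta=\gamma$. Thus
$(r_n)\in\ell_2^\gamma$, and Lemma~\ref{lem:app}(b) provides $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
We have $|s_n(\si)|\le\rho_n=\rO(n^{-\al})$, and
$(c_n(V\si))\in\ell_2^\al$ by Lemma~\ref{lem:app}(a). Since
$\gamma\ge2\al$, the numbers $d_n:=r_n-s_n(\si)c_n(V\si)$ form a sequence in
$\ell_2^{2\al}$. By Lemma~\ref{lem:app}(b) there is $g\in W_2^{2\al}$ with
$s_n(g)=(-1)^{n+1}d_n$. In the notation of Lemma~\ref{lem:app}(c), the
function
\[
    \wt\si(x):=g(x)-A(\si,\si)(x)+B(\si,\si)(1-x)
\]
belongs to $W_2^{2\al}$. The reflection $x\mapsto1-x$ multiplies $s_n$ by
$(-1)^{n+1}=\pm1$, so $\pm s_n(\wt\si)=d_n+s_n(\psi^\pm)$.
By~\eqref{eq:main}, $\xi_n=\pi n/2\pm s_n(\si+\wt\si)$ for all $n\ge1$.
\end{proof}

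\begin{remark}
The restriction $\beta<\frac34$ in Theorem~\ref{thm:3} cannot be dropped.
Take $\si\equiv1$ and $\al=1$, let $n$ be odd, and put $k=\pi n/2$. Then
$\tan\delta=1/(k+\delta)$, whence
$\delta=k^{-1}-\frac43k^{-3}+\rO(k^{-5})$. On the other hand,
$s_n(\si^+)=s_n(\si)=k^{-1}$ and $c_n(V\si)=k^{-2}$. Thus
$r_n\sim-\frac13k^{-3}$ for odd $n$, and $(r_n)\notin\ell_2^{5/2}$.

The sharpness of $\gamma$ noted in~\cite[Section~4]{HM} concerns one kernel
of the factorised equation rather than the eigenvalues, so it does not
conflict with Theorem~\ref{thm:3}.
\end{remark}

\appendix
\section{Three consequences of interpolation}\label{sec:app}

For the complex method, $[L_2,W_2^m]_\theta=W_2^{m\theta}$ and
$[\ell_2,\ell_2^m]_\theta=\ell_2^{m\theta}$ whenever $m\in\mathbb N$ and
$0<\theta<1$; see~\cite[Ch.~1]{LM} and~\cite[Ch.~5]{BL}. A linear or
bilinear map that is bounded at both endpoints is bounded between the
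corresponding interpolation spaces~\cite[Theorems~4.1.2 and~4.4.1]{BL}.
Part~(c) below is needed only for Theorem~\ref{thm:1}; it also appears, with
a similar proof, in~\cite[Appendix~A]{HM}.

\begin{lemma}\label{lem:app}
Let $\al\in[0,1]$ and $f,g\in W_2^\al$.
\begin{itemize}
\item[(a)] The sequences $(c_n(f))$ and $(c_n(Vf))$ are in $\ell_2^\al$.
\item[(b)] If $(x_n)\in\ell_2^s$ with $0\le s\le3$, then the function
$\omega(t):=2\sum x_n\sin\pi nt$ is in $W_2^s$, and $s_n(\omega)=x_n$.
\item[(c)] The following functions are in $W_2^{2\al}$:
\[
    A(f,g)(x):=\int_0^xfg,\qquad
    B(f,g)(x):=\int_0^{1-x}f(x+t)g(t)\,dt .
\]
\end{itemize}
\end{lemma}

\begin{proof}
In each case it suffices to check boundedness at the endpoints.

(a) Use Bessel's inequality, the identity $c_n(f)=-s_n(f')/(\pi n)$ for
$f\in W_2^1$, and the boundedness of $V$ in $L_2$ and in $W_2^1$.

(b) For $s=0$ and $s=3$, use termwise differentiation and Parseval's
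identity.

(c) Both functions are bounded pointwise by $|f|_0|g|_0$, which settles
$\al=0$. For smooth $f$ and $g$ we have $A(f,g)''=f'g+fg'$ and
\[
    B(f,g)''(x)=f(1)g'(1-x)-g(0)f'(x)-B(f',g')(x).
\]
Since $W_2^1$ embeds in $C[0,1]$, it follows by density that $A$ and $B$ are
bounded from $W_2^1\times W_2^1$ to $W_2^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation Spaces. An
Introduction}, Springer, Berlin, 1976.

\bibitem{DM} P.~Djakov and B.~Mityagin, \emph{Spectral gaps of Schr\"odinger
operators with periodic singular potentials}, Dyn. Partial Differ. Equ.
\textbf{6} (2009), 95--165; arXiv:0903.5210.

\bibitem{GR} A.~Gomilko and \L.~Rzepnicki, \emph{On asymptotic behaviour of
solutions of the Dirac system and applications to the Sturm--Liouville
problem with a singular potential}, J. Spectr. Theory \textbf{10} (2020),
747--786; arXiv:1808.09272.

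\bibitem{HM} R.~O.~Hryniv and Ya.~V.~Mykytyuk, \emph{Eigenvalue asymptotics
for Sturm--Liouville operators with singular potentials}, J. Funct. Anal.
\textbf{238} (2006), 27--57; arXiv:math/0407252. Statement numbers refer to
the arXiv version.

\bibitem{HMinv} R.~O.~Hryniv and Ya.~V.~Mykytyuk, \emph{Inverse spectral
problems for Sturm--Liouville operators with singular potentials, IV.
Potentials in the Sobolev space scale}, Proc. Edinb. Math. Soc. \textbf{49}
(2006), 309--329; arXiv:math/0406238.

\bibitem{KM} T.~Kappeler and C.~M\"ohr, \emph{Estimates for periodic and
Dirichlet eigenvalues of the Schr\"odinger operator with singular
potentials}, J. Funct. Anal. \textbf{186} (2001), 62--91.

\bibitem{LM} J.-L.~Lions and E.~Magenes, \emph{Non-Homogeneous Boundary
Value Problems and Applications}, Vol.~I, Springer, Berlin, 1972.

\bibitem{Ma} V.~A.~Marchenko, \emph{Sturm--Liouville Operators and
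Applications}, Birkh\"auser, Basel, 1986.

\bibitem{Na} M.~A.~Naimark, \emph{Linear Differential Operators}, Part~I,
Ungar, New York, 1967.

\bibitem{PT} J.~P\"oschel and E.~Trubowitz, \emph{Inverse Spectral Theory},
Academic Press, Boston, 1987.

\bibitem{SS} A.~M.~Savchuk and A.~A.~Shkalikov, \emph{Sturm--Liouville
operators with singular potentials}, Math. Notes \textbf{66} (1999),
741--753.

\bibitem{SS1} A.~M.~Savchuk and A.~A.~Shkalikov, \emph{Sturm--Liouville
operators with distribution potentials}, Trans. Moscow Math. Soc.
\textbf{64} (2003), 143--192; arXiv:math/0301077.

\bibitem{SS2} A.~M.~Savchuk and A.~A.~Shkalikov, \emph{On the eigenvalues of
the Sturm--Liouville operator with potentials from Sobolev spaces}, Mat.
Zametki \textbf{80} (2006), 864--884; arXiv:math/0609213.

\end{thebibliography}

\end{document}
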